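\documentclass[11pt]{article}
\usepackage{enumerate,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathsf{T}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\Lin}{\mathsf{Lin}}
\newcommand{\MOD}{\mathsf{MOD}}
\newcommand{\lie}{\mathfrak{g}}
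\newcommand{\eps}{\varepsilon}
\newcommand{\fam}{\rightsquigarrow}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Bialgebra Actions in Codifferential Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
Lemay proved that in a codifferential category with countable coproducts and products, the $\T$-algebras equipped with one $\T$-derivation are monadic over the base category and comonadic over the category of $\T$-algebras. We extend both theorems from one derivation to actions of an arbitrary $\Q$-bialgebra, where $\Q$ is the initial monoidal differential modality on modules. This covers the actions of every Lie algebra, in any characteristic. The proofs need only a tangent monad, and no tensor product. We also prove a converse: the cofree construction works in all codifferential categories for $\Q$-bialgebras and for no other cocommutative bialgebras. Over any field, the Hopf algebras with this property are exactly those of the form $U(\lie)\rtimes kG$. As applications we determine when weighted Hurwitz series and power series over $\T$-algebras are again $\T$-algebras.
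\end{abstract}

\section{Introduction}

A codifferential category \cite{BCS} carries a monad $\T$ whose algebras behave like rings of differentiable functions. Commutative algebras are one example and $\mathcal{C}^\infty$-rings \cite{CrLL} are another. The derivations suited to this setting are the $\T$-derivations of Blute, Lucyshyn-Wright, and O'Neill \cite{BLO}, which obey a chain rule for every operation of $\T$. Lemay \cite{L} studied $\T$-differential algebras, that is, $\T$-algebras with a single $\T$-derivation into themselves. His two main theorems say that their category is monadic over the base when countable coproducts exist \cite[Theorem 7.8]{L}, and comonadic over the $\T$-algebras when countable products exist \cite[Theorem 8.10]{L}. The cofree objects are algebras of Hurwitz series.

In classical algebra a derivation is an action of the bialgebra $k[\D]$, and one may replace $k[\D]$ by any cocommutative bialgebra $H$ \cite{Sw}. Partial derivatives, Lie algebras of vector fields, difference operators, weighted derivations and Hasse--Schmidt derivations all arise this way. The cofree object over $A$ is the algebra of linear maps $H\to A$ under convolution. For $\T$-algebras this construction meets an obstacle. Convolution transports multilinear operations, while an operation of $\T$, such as applying a smooth function, need not be built from multilinear ones. Lemay overcomes this for one derivation by a recursion on the powers of $\D$. In this paper we find all the bialgebras for which it can be overcome.

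Several later works are close to this question. The $\T$-algebras form a tangent category \cite{CoLL}, and this persists for coCartesian differential monads, where derivations are the vector fields \cite{ILL}. Lemay and Sava \cite{LS} show that module-valued $\T$-derivations are monadic over the arrow category. Garner and Lemay \cite{GL2} lift a differential modality to the commuting actions of an object. Ehrhard and Walch \cite{EW} obtain Taylor expansions and finite differences in a model of linear logic from a coalgebra for the exponential of that model. To our knowledge, none of these extends the cofree theorem to general bialgebra actions or determines its limits.

Our tools come from three sources. Measurings and module algebras are due to Sweedler \cite{Sw}. The comonad $\Q$, and the fact that it encodes the Fa\`a di Bruno formula, are due to Garner and Lemay \cite{GL1}, building on \cite{CS,CM}. The view of iterated tangent bundles as powers is due to Leung \cite{Le} and Garner \cite{G}.

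\subsection*{Main Definitions and Results}

The central notion is that of a $\T$-measuring (Definition \ref{measdef}), a family of maps which is indexed by a $\Q$-coalgebra and satisfies a chain rule. The key fact is that $\T$-measurings compose (Proposition \ref{compose}). For a monoid $H$ in $\Q$-coalgebras, which we call a $\Q$-bialgebra, we then define $H$-module $\T$-algebras (Definition \ref{moddef}).

Theorem \ref{freethm} shows that $H$-module $\T$-algebras are monadic over the base, and Theorem \ref{cofreethm} shows that they are comonadic over the $\T$-algebras. Both hold for every tangent monad on a linear category with finite biproducts and with copowers, respectively powers, by $H$. If $H$ has a countable basis, then countable coproducts, respectively products, suffice. Lemay's theorems are the case of a codifferential category and $H=\mathbb{N}[\D]$.

Theorem \ref{conversethm} shows that the class of bialgebras cannot be enlarged: the convolution comonad of $H$ lifts, together with its constants, to the $\T$-algebras of every codifferential category if and only if $H$ is a $\Q$-bialgebra. For Hopf algebras which are free over a principal ideal domain, this happens if and only if $H\cong U(\lie)\rtimes kG$ (Theorem \ref{hopfthm}).

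Two applications follow. The conclusion of \cite{L} asks whether weighted differential algebras can be treated within ordinary differential categories. Theorem \ref{weightthm} answers this for the cofree construction: over an integral domain, Hurwitz series of weight $\lambda$ are always $\T$-algebras if and only if $\lambda$ is zero or invertible. Proposition \ref{powerprop} shows that, over a ring $k$, power series are always $\T$-algebras if and only if $k$ is a $\mathbb{Q}$-algebra. This corrects a statement made without proof in \cite[Section 8]{L}.

\subparagraph*{Conventions:} We fix a commutative rig (semiring) $k$. Modules and linearity are over $k$, and $\Lin(V,W)$ is the module of linear maps. A linear category is one enriched in modules, so $k=\mathbb{N}$ gives the additive categories of \cite{L}. Maps in such a category are composed diagrammatically, as $f;g$, while $\circ$ is reserved for the usual composition of module maps. Monoidal categories are treated as strict. All coalgebras and bialgebras over $k$ are cocommutative, with counit $\ee$ and comultiplication $\Delta(c)=\sum c_{(1)}\otimes c_{(2)}$. Countable includes finite. We put $[n]=\{1,\dots,n\}$, and $\Pi(S)$ is the set of partitions of $S$ into nonempty blocks, so that $\Pi(\emptyset)$ has one element.

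\section{Codifferential Categories and Tangent Monads}

This section recalls codifferential categories and isolates the part of their structure which our constructions use.

Let $(\T,\mu,\eta)$ be a monad on $\X$, with category of algebras $\X^\T$. For a $\T$-algebra $(A,\nu)$ and a map $x:Y\to A$, write $x^*:=\T(x);\nu$. For any map $g$ and any $\T$-algebra morphism $f$ of suitable types,
\begin{equation}\label{ext}
(g;x)^*=\T(g);x^*,\qquad \eta;x^*=x,\qquad \mu;x^*=x^{**},\qquad (x;f)^*=x^*;f.
\end{equation}
Conversely, an operation on maps into $A$ which satisfies the first three identities comes from the $\T$-algebra structure $\nu=1_A^*$.

\begin{definition}
A \textbf{codifferential category} \cite{BCS,L} over $k$ is a linear symmetric monoidal category with a monad $\T$, a natural commutative monoid structure $(\T A,\mm,\uu)$ preserved by $\mu$, and a natural transformation $\dd:\T A\to\T A\otimes A$ such that, with $\sigma$ the symmetry:
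\begin{enumerate}[{\bf [d.1]}]
\item $\uu;\dd=0$
\item $\mm;\dd=(\dd\otimes1);(1\otimes\sigma);(\mm\otimes1)+(1\otimes\dd);(\mm\otimes1)$
\item $\eta;\dd=\uu\otimes1$
\item $\mu;\dd=\dd;(\mu\otimes\dd);(\mm\otimes1)$
\item $\dd;(\dd\otimes1)=\dd;(\dd\otimes1);(1\otimes\sigma)$
\end{enumerate}
\end{definition}

Here each $\T$-algebra is a commutative monoid under $\mm^\nu=(\eta\otimes\eta);\mm;\nu$ and $\uu^\nu=\uu;\nu$, and $\T$-algebra morphisms, such as $x^*$, are monoid morphisms \cite{BLO}. We abbreviate $x\bullet y:=(x\otimes y);\mm^\nu$.

In a linear category with finite biproducts, put $A[\eps]:=A\oplus A$ and write $x+\eps y:Y\to A[\eps]$ for the map with components $x$ and $y$. Iterating gives $A[n]:=A[\eps_1]\cdots[\eps_n]$. A map into $A[n]$ is written $\sum_{S\subseteq[n]}\eps_Sx_S$ with $\eps_S=\prod_{i\in S}\eps_i$, and $x_{[n]}$ is its \emph{top coefficient}.

\begin{definition}\label{tandef}
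A \textbf{tangent monad} on a linear category $\X$ with finite biproducts is a monad $\T$, together with a lifting of the functor $A\mapsto A[\eps]$ to $\X^\T$, such that for every $\T$-algebra $A$:
\begin{enumerate}[{\bf [t.1]}]
\item $(x+\eps y)^*=x^*+\eps\,\partial(x,y)$ for a map $\partial(x,y)$ which depends linearly on $y$;
\item the map $A[\eps]\to A[2]$ given by $x+\eps y\mapsto x+\eps_1\eps_2y$ is a $\T$-algebra morphism;
\item the map $A[2]\to A[2]$ which exchanges $\eps_1$ and $\eps_2$ is a $\T$-algebra morphism.
\end{enumerate}
A \textbf{$\T$-derivation} of $(A,\nu)$ is a map $\D:A\to A$ with $\nu;\D=\partial(1,\D)$.
\end{definition}

For $k=\mathbb{N}$ the axioms say that the biproduct tangent structure of $\X$ lifts to $\X^\T$. They therefore hold for the coCartesian differential monads of \cite{ILL}. The next lemma is essentially in \cite{BLO,CoLL}, and we include its short proof.

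\begin{lemma}\label{codifftan}
In a codifferential category with finite biproducts, $\T$ is a tangent monad with $\partial(x,y):=\dd;(x^*\bullet y)$. The monoid induced on $A[\eps]$ has unit $\uu^\nu+\eps0$ and multiplication
\begin{equation}\label{dual}
(x+\eps y)\bullet(z+\eps w)=x\bullet z+\eps(x\bullet w+y\bullet z).
\end{equation}
\end{lemma}
\begin{proof}
Naturality of $\dd$, \textbf{[d.3]} and \textbf{[d.4]} give respectively
\[\partial(g;x,\,g;y)=\T(g);\partial(x,y),\qquad \eta;\partial(x,y)=y,\qquad \mu;\partial(x,y)=\partial(x^*,\partial(x,y)).\]
So the formula in \textbf{[t.1]} defines a $\T$-algebra, and $\partial(x,y)$ is linear in $y$. The construction is functorial because $\T$-algebra morphisms preserve $\bullet$.

By \textbf{[d.1]} and \textbf{[d.2]}, we have $\uu;\partial(x,y)=0$ and $\mm;\partial(x,y)=x^*\bullet\partial(x,y)+\partial(x,y)\bullet x^*$. Thus the structure map of $A[\eps]$ is a monoid morphism into the monoid (\ref{dual}). Since it is a retraction of $\eta$, that monoid is the induced one. It follows that $(x+\eps_1y+\eps_2z+\eps_1\eps_2w)^*$ equals
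\[x^*+\eps_1\partial(x,y)+\eps_2\partial(x,z)+\eps_1\eps_2\big(\partial(x,w)+\dd;(\dd\otimes1);(x^*\bullet y\bullet z)\big).\]
Setting $y=z=0$ gives \textbf{[t.2]}. The last term is symmetric in $y$ and $z$ by \textbf{[d.5]}, which gives \textbf{[t.3]}.
\end{proof}

In this case a $\T$-derivation is a map with $\nu;\D=\dd;(\nu\otimes\D);\mm^\nu$, exactly as in \cite{L}. For any tangent monad, $\partial$ is computed by one formula in all algebras.

\begin{lemma}\label{theta}
For a tangent monad there are maps $\theta_Y:\T Y\to\T(Y\oplus Y)$ such that $\partial(x,y)=\theta_Y;[x,y]^*$ for every $\T$-algebra $A$ and all $x,y:Y\to A$. Here $[x,y]:Y\oplus Y\to A$ is the copairing.
\end{lemma}
\begin{proof}
Put $\theta_Y:=\partial(\iota_0;\eta,\,\iota_1;\eta)$, where $\iota_0,\iota_1$ are the injections. Since $f=[x,y]^*$ is a $\T$-algebra morphism, so is $f\oplus f$. Hence $\theta_Y;f=\partial(\iota_0;\eta;f,\,\iota_1;\eta;f)=\partial(x,y)$.
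\end{proof}

\section{$\Q$-Coalgebras}

We now review the comonad $\Q$ on the category $\MOD_k$ of modules, and prove a lemma which reduces identities over arbitrary $\Q$-coalgebras to identities over dual numbers.

For a module $V$ let $\Q V:=\bigoplus_{v\in V}\Sym(V)$. We write $\Q_vV$ for the summand indexed by $v$, and $\br{v|v_1,\dots,v_n}$ for the monomial $v_1\cdots v_n$ in that summand. Its \emph{degree} is $n$. For $S\subseteq[n]$, the element $\br{v|v_S}$ retains only the $v_i$ with $i\in S$, and $\br{v}:=\br{v|v_\emptyset}$. For a linear map $f$, the map $\Q(f)$ applies $f$ to every entry.

The counit $\rr:\Q V\to V$ sends $\br{v}$ to $v$ and $\br{v|v_1}$ to $v_1$, and vanishes in higher degrees. The map $\ee:\Q V\to k$ sends $\br{v}$ to $1$ and vanishes in positive degrees. The remaining structure is:
\begin{align*}
\delta\br{v|v_1,\dots,v_n}&=\sum_{\{B_1,\dots,B_r\}\in\Pi([n])}\big\langle\br{v}\,\big|\,\br{v|v_{B_1}},\dots,\br{v|v_{B_r}}\big\rangle\in\Q\Q V,\\
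\Delta\br{v|v_1,\dots,v_n}&=\sum_{S\subseteq[n]}\br{v|v_S}\otimes\br{v|v_{[n]\setminus S}}\in\Q V\otimes\Q V,\\
\br{v|v_1,\dots,v_n}\boxtimes\br{w|w_1,\dots,w_r}&=\sum_\tau\br{v\otimes w|L_\tau}\in\Q(V\otimes W).
\end{align*}
The last sum is over bijections $\tau$ from a subset of $[n]$ to a subset of $[r]$. The list $L_\tau$ contains $v_i\otimes w_{\tau(i)}$ for each matched $i$, $v_i\otimes w$ for each unmatched $i$, and $v\otimes w_j$ for each unmatched $j$.

Garner and Lemay \cite[Section 4, Definition 4.8]{GL1} show that $(\Q,\delta,\rr)$ is a monoidal differential modality on $\MOD_k$ for every commutative rig $k$. We use this through the following consequences (see also \cite[Section 2.1]{GL2}). A \emph{$\Q$-map} is a morphism of Eilenberg--Moore $\Q$-coalgebras $(C,\rho:C\to\Q C)$.
\begin{enumerate}[{\bf [Q.1]}]
\item Each $\Q$-coalgebra is a coalgebra with comultiplication $(\rr\otimes\rr)\circ\Delta\circ\rho$ and counit $\ee\circ\rho$. All $\Q$-maps, including $\rho$ itself, are coalgebra morphisms.
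\item The comonad $\Q$ is symmetric monoidal with constraint $\boxtimes$. The product of $\Q$-coalgebras is $C\otimes C'$ with $\rho(c\otimes c')=\rho(c)\boxtimes\rho(c')$, and its underlying coalgebra is the usual tensor product. The terminal object is $k$, with $\rho(1)=\br{1}$.
\item The category $\MOD_k^{op}$ is a codifferential category with monad $\Q$. Its algebras are the $\Q$-coalgebras, and their induced monoids are the coalgebras of \textbf{[Q.1]}.
\end{enumerate}

Over an algebraically closed field of characteristic zero, $\Q V$ is the cofree coalgebra on $V$ \cite{CM}. In general one may think of a $\Q$-coalgebra as a coalgebra whose dual algebra has divided powers.

Let $I$ be the $\Q$-coalgebra with basis $b_0,b_1$, where $\rho(b_0)=\br{b_0}$ and $\rho(b_1)=\br{b_0|b_1}$. Then $I_n:=I^{\otimes n}$ has a basis $b_S$ for $S\subseteq[n]$, with $b_1$ in the positions belonging to $S$, and
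\begin{equation}\label{rhoI}
\rho(b_S)=\sum_{\{B_1,\dots,B_r\}\in\Pi(S)}\br{b_\emptyset|b_{B_1},\dots,b_{B_r}}.
\end{equation}
This follows by induction on $n$, because applying $-\boxtimes\br{b_0|b_1}$ either adds the new index to one block or makes it a block of its own.

\begin{lemma}\label{reduction}
Let $V$ and $W$ be modules. Let $\Phi_C,\Psi_C:\Lin(C,V)\to\Lin(C,W)$ be functions, not necessarily linear, which are natural in the $\Q$-coalgebra $C$. If they agree when $C=I_n$, for all $n\geq0$, then they agree for all $C$.
\end{lemma}
\begin{proof}
A linear map $\phi:C\to V$ factors as $\rr\circ\tilde\phi$, where $\tilde\phi=\Q(\phi)\circ\rho:C\to\Q V$ is a $\Q$-map. Hence $\Phi_C(\phi)=\Phi_{\Q V}(\rr)\circ\tilde\phi$, and likewise for $\Psi$. So it is enough to compare the linear maps $\Phi_{\Q V}(\rr)$ and $\Psi_{\Q V}(\rr)$. By hypothesis they agree on the image of $\tilde\phi$ for each $\phi:I_n\to V$.

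Choose $\phi(b_\emptyset)=v$, $\phi(b_{\{i\}})=v_i$, and $\phi(b_S)=0$ otherwise. Then $\tilde\phi(b_{[n]})=\br{v|v_1,\dots,v_n}$ by (\ref{rhoI}), and these elements span $\Q V$.
\end{proof}

\section{$\T$-Measurings}\label{meassec}

In this section we extend the operation $x\mapsto x^*$ from single maps to families of maps, and use it to state a chain rule for families. From here to the end of Section \ref{cofreesec}, $\T$ is a tangent monad on a linear category $\X$ with finite biproducts.

For a $\T$-algebra $A$ and maps $x_0,\dots,x_n:Y\to A$, define $\E_A(x_0|x_1,\dots,x_n):\T Y\to A$ to be the top coefficient of $(x_0+\sum_i\eps_ix_i)^*:\T Y\to A[n]$. In a codifferential category, Lemma \ref{codifftan} gives
\[\E_A(x_0)=x_0^*,\qquad \E_A(x_0|x_1,\dots,x_n)=\dd;\big(\E_A(x_0|x_1,\dots,x_{n-1})\bullet x_n\big),\]
so this is an $n$-th derivative at $x_0$. The following is a version for $\T$-algebras of the Fa\`a di Bruno formula of \cite{CS,GL1}.

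\begin{proposition}\label{faa}
The map $\E_A(x_0|x_1,\dots,x_n)$ is symmetric and multilinear in $x_1,\dots,x_n$. For every $x:Y\to A[n]$ and $S\subseteq[n]$,
\begin{equation}\label{faaeq}
(x^*)_S=\sum_{\{B_1,\dots,B_r\}\in\Pi(S)}\E_A(x_\emptyset|x_{B_1},\dots,x_{B_r}).
\end{equation}
\end{proposition}
\begin{proof}
By \textbf{[t.3]} and functoriality, each adjacent transposition of the $\eps_i$ is a $\T$-algebra automorphism of $A[n]$. Hence so is every permutation, and $\E_A$ is symmetric. We may therefore use \textbf{[t.1]} in any one variable and \textbf{[t.2]} in any two. In particular, if $u$ and $v$ do not involve $\eps_i$, then
\begin{equation}\label{onevar}
(u+\eps_iv)^*=u^*+\eps_i\partial(u,v),\quad\text{with $\partial(u,v)$ linear in $v$,}
\end{equation}
where $u^*$ and $\partial(u,v)$ are computed over the other variables. This proves multilinearity.

Next we claim that
\begin{multline}\label{Eeps}
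\E_{A[\eps]}(x_0+\eps y_0|x_1+\eps y_1,\dots,x_r+\eps y_r)=\E_A(x_0|x_1,\dots,x_r)\\
+\eps\Big(\E_A(x_0|x_1,\dots,x_r,y_0)+\sum_{i=1}^r\E_A(x_0|x_1,\dots,y_i,\dots,x_r)\Big),
\end{multline}
where $y_i$ replaces $x_i$. Put $u=x_0+\sum_i\eps_ix_i$ and $v=y_0+\sum_i\eps_iy_i$. The left side is the coefficient of $\eps_1\cdots\eps_r$ in $(u+\eps v)^*$. By (\ref{onevar}) for the variable $\eps$, its $\eps$-free part is as claimed, and the top coefficient of $(u+\eps v)^*$ is additive in $v$. The summand $y_0$ of $v$ contributes $\E_A(x_0|x_1,\dots,x_r,y_0)$.

For the summand $\eps_iy_i$, write
\[u+\eps\eps_iy_i=u'+\eps_i(x_i+\eps y_i),\qquad u'=x_0+\sum_{j\neq i}\eps_jx_j.\]
By (\ref{onevar}) for $\eps_i$, the contribution is the sum of the top coefficients of $(u'+\eps_ix_i)^*$ and $(u'+\eps\eps_iy_i)^*$. The first is zero by (\ref{onevar}) for $\eps$, since $\eps$ does not occur. By \textbf{[t.2]}, the second is the top coefficient of $(u'+\eps_iy_i)^*:\T Y\to A[r]$, namely $\E_A(x_0|x_1,\dots,y_i,\dots,x_r)$. This proves (\ref{Eeps}).

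We prove (\ref{faaeq}) by induction on $n$, for all $A$ at once. The case $n=0$ is the definition. For the step, regard $A[n+1]$ as $A[\eps_1]$ with $n$ further variables adjoined. Apply the induction hypothesis to $A[\eps_1]$ and $S\subseteq\{2,\dots,n+1\}$, and expand each term by (\ref{Eeps}). The $\eps_1$-free part is (\ref{faaeq}) for $S$. The coefficient of $\eps_1$ is (\ref{faaeq}) for $S\cup\{1\}$, since a partition of $S\cup\{1\}$ arises uniquely from one of $S$ by adding the block $\{1\}$ or by inserting $1$ into a block.
\end{proof}

Thus $\E_A$ defines a linear map $\E_A:\Q(\X(Y,A))\to\X(\T Y,A)$.

\begin{definition}
For a module $C$, a \textbf{$C$-family} $\phi:Y\fam Z$ is a linear map $\phi:C\to\X(Y,Z)$. Its composite with a $C'$-family $\psi:Z\fam Z'$ is the $(C\otimes C')$-family
\[(\phi;\psi)(c\otimes c'):=\phi(c);\psi(c').\]
If $C$ is a $\Q$-coalgebra and $A$ is a $\T$-algebra, the \textbf{extension} of a $C$-family $\phi:Y\fam A$ is
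\[\phi^*:=\E_A\circ\Q(\phi)\circ\rho:\ \T Y\fam A.\]
\end{definition}

A $k$-family is just a map. A $(C\otimes I)$-family is a pair of $C$-families, which we write $\phi+\eps\chi$. An $I_n$-family $Y\fam A$ is a map $Y\to A[n]$, and by (\ref{rhoI}) and (\ref{faaeq}) its two possible extensions coincide. Directly from the definition,
\begin{equation}\label{nat}
(\phi\circ g)^*=\phi^*\circ g\qquad\text{for every $\Q$-map }g:C'\to C.
\end{equation}

\begin{lemma}\label{famlem}
Let $C$ be a $\Q$-coalgebra and let $\phi,\chi:Y\fam A$ be $C$-families into a $\T$-algebra.
\begin{enumerate}[{\em (i)}]
\item The four identities (\ref{ext}) hold with $\phi$ in place of $x$.
\item $(\phi+\eps\chi)^*=\phi^*+\eps\,(\theta_Y;[\phi,\chi]^*)$.
\item In a codifferential category, $\uu;\phi^*(c)=\ee(c)\uu^\nu$ and $\mm;\phi^*(c)=\sum\phi^*(c_{(1)})\bullet\phi^*(c_{(2)})$.
\end{enumerate}
\end{lemma}
\begin{proof}
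Both sides of each identity are natural in $C$, by (\ref{nat}), \textbf{[Q.1]} and \textbf{[Q.2]}. Apply Lemma \ref{reduction}, with $V=\X(Y,A)$ in (i) and (iii), and $V=\X(Y,A)^2$ in (ii). We may then assume $C=I_n$. Now (i) is (\ref{ext}) for the $\T$-algebra $A[n]$, and (ii) is \textbf{[t.1]} and Lemma \ref{theta} for $A[n]$. By (\ref{dual}), statement (iii) says that $\phi^*:\T Y\to A[n]$ is a monoid morphism, which holds because it is a $\T$-algebra morphism.
\end{proof}

\begin{definition}\label{measdef}
Let $C$ be a $\Q$-coalgebra. A $C$-family $\psi:(A,\nu)\fam(B,\nu')$ between $\T$-algebras is a \textbf{$\T$-measuring} if $\nu;\psi=\psi^*$.
\end{definition}

For $C=k$ this is a $\T$-algebra morphism. For $C=I$, the family $1+\eps\D$ is a $\T$-measuring exactly when $\D$ is a $\T$-derivation. By (\ref{nat}), the restriction of a $\T$-measuring along a $\Q$-map is a $\T$-measuring. In a codifferential category, Lemma \ref{famlem} gives
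\[\uu^\nu;\psi(c)=\ee(c)\uu^{\nu'},\qquad \mm^\nu;\psi(c)=\sum\psi(c_{(1)})\bullet\psi(c_{(2)}),\]
so every $\T$-measuring is a measuring in Sweedler's sense.

\begin{proposition}\label{compose}
Let $C$ and $C'$ be $\Q$-coalgebras, $\phi:Y\fam A$ a $C$-family, and $\psi:A\fam B$ a $\T$-measuring indexed by $C'$. Then
\[(\phi;\psi)^*=\phi^*;\psi.\]
In particular, a composite of $\T$-measurings is a $\T$-measuring.
\end{proposition}
\begin{proof}
Fix $\psi$. By Lemma \ref{reduction} with $V=\X(Y,A)$ and $W=\Lin(C',\X(\T Y,B))$, we may assume $C=I_n$. We argue by induction on $n$, for all $Y$ at once. If $n=0$ then $\phi$ is a map, and
\[(\phi;\psi)^*=\T(\phi);\psi^*=\T(\phi);\nu;\psi=\phi^*;\psi.\]
For the step write $\phi=\phi_0+\eps\phi_1$, with $\phi_0$ and $\phi_1$ indexed by $I_n$. We identify $I_n\otimes I\otimes C'$ with $I_n\otimes C'\otimes I$ by the symmetry, which is a $\Q$-map. Then:
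\begin{align*}
(\phi;\psi)^*&=(\phi_0;\psi)^*+\eps\big(\theta_Y;([\phi_0,\phi_1];\psi)^*\big)\tag{Lemma \ref{famlem} (ii)}\\
&=\phi_0^*;\psi+\eps\big(\theta_Y;[\phi_0,\phi_1]^*;\psi\big)\tag{Induction}\\
&=\phi^*;\psi.\tag{Lemma \ref{famlem} (ii)}
\end{align*}
If $\phi$ is itself a $\T$-measuring, then $\nu;\phi;\psi=\phi^*;\psi=(\phi;\psi)^*$.
\end{proof}

\begin{lemma}\label{freemeas}
For a family $\phi:Y\fam A$ indexed by a $\Q$-coalgebra, $\phi^*$ is the unique $\T$-measuring $\psi:(\T Y,\mu)\fam A$ with $\eta;\psi=\phi$.
\end{lemma}
\begin{proof}
By Lemma \ref{famlem} (i), $\mu;\phi^*=\phi^{**}$ and $\eta;\phi^*=\phi$. Any $\T$-measuring $\psi$ out of $\T Y$ satisfies $\psi=\T(\eta);\mu;\psi=\T(\eta);\psi^*=(\eta;\psi)^*$.
\end{proof}

\section{Module $\T$-Algebras}

We can now replace a single $\T$-derivation by a whole algebra of operators.

\begin{definition}\label{moddef}
A \textbf{$\Q$-bialgebra} is a $\Q$-coalgebra $H$ with an associative algebra structure whose multiplication $\nabla:H\otimes H\to H$ and unit $k\to H$ are $\Q$-maps. An \textbf{action} of $H$ on an object $A$ is an $H$-family $\alpha:A\fam A$ with $\alpha(1)=1_A$ and $\alpha(hh')=\alpha(h);\alpha(h')$. An \textbf{$H$-module $\T$-algebra} is a $\T$-algebra with an action which is a $\T$-measuring.
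\end{definition}

Morphisms are the $\T$-algebra morphisms which commute with the actions, and we write $H[\X^\T]$ for the resulting category. By \textbf{[Q.1]} and \textbf{[Q.2]}, every $\Q$-bialgebra has an underlying bialgebra.

Call $g\in H$ a \emph{point} if $\rho(g)=\br{g}$, and call $x\in H$ a \emph{vector} if $\rho(x)=\br{1|x}$. Points are grouplike and vectors are primitive. When they generate $H$, Definition \ref{moddef} involves only first derivatives.

\begin{lemma}\label{generators}
Suppose the $\Q$-bialgebra $H$ is generated as an algebra by a set of points and vectors. An action on a $\T$-algebra is a $\T$-measuring if and only if these points act by $\T$-algebra morphisms and these vectors act by $\T$-derivations.
\end{lemma}
\begin{proof}
A point $g$ gives the $\Q$-map $k\to H$ with $1\mapsto g$. A vector $x$ gives the $\Q$-map $I\to H$ with $b_0\mapsto1$ and $b_1\mapsto x$. The restrictions of an action $\alpha$ along these maps are $\alpha(g)$ and $1+\eps\alpha(x)$, so the condition is necessary.

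Conversely, let $w$ be a word in the generators with $n$ occurrences of vectors. Tensoring the maps above and multiplying gives a $\Q$-map $f:I_n\to H$ with $f(b_{[n]})=w$. The family $\alpha\circ f$ is a composite of $\T$-measurings. So $\nu;\alpha(w)=\alpha^*(w)$ by Proposition \ref{compose} and (\ref{nat}), and the words span $H$.
\end{proof}

\section{Examples}

Since $\Q$ is a monoidal comonad, $\Q H$ is an algebra whenever $H$ is, with product $\Q(\nabla)(q\boxtimes q')$, and $\rr$ and $\delta$ are algebra morphisms. In $\Q H$ we have
\begin{equation}\label{products}
\begin{gathered}
\br{g}\br{g'}=\br{gg'},\qquad\br{g}\br{1|x}=\br{g|gx},\qquad\br{1|x}\br{g}=\br{g|xg},\\
\br{1|x}\br{1|y}=\br{1|x,y}+\br{1|xy}.
\end{gathered}
\end{equation}
A $\Q$-bialgebra structure is an algebra morphism $\rho:H\to\Q H$ with $\rr\circ\rho=1$ and $\delta\circ\rho=\Q(\rho)\circ\rho$. These two laws may be checked on generators, and they are automatic on points and vectors. So to declare the generators of a presented algebra to be points or vectors, one only has to check the relations using (\ref{products}).

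\begin{example}\label{oneder}
Take $H=k[\D]$ with $\D$ a vector. By Lemma \ref{generators}, the $H$-module $\T$-algebras in a codifferential category are the $\T$-differential algebras of \cite{L}. Polynomial algebras and free algebras on several vectors give commuting and noncommuting $\T$-derivations respectively. These examples exist over every rig.
\end{example}

\begin{example}\label{lieex}
Let $k$ be a ring, $\lie$ a Lie algebra, and $G$ a monoid acting on $\lie$ by Lie algebra endomorphisms. The algebra $H=U(\lie)\rtimes kG$ is generated by the module $\lie$ and the monoid $G$, subject to $xy-yx=[x,y]$ and $gx=g(x)g$. By (\ref{products}), it is a $\Q$-bialgebra in which $G$ consists of points and $\lie$ of vectors. An $H$-module $\T$-algebra has an action of $G$ by $\T$-algebra endomorphisms $s_g$, and $\T$-derivations $\D_x$ depending linearly on $x\in\lie$, such that
\[\D_{[x,y]}=\D_x;\D_y-\D_y;\D_x,\qquad s_g;\D_x=\D_{g(x)};s_g.\]
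\end{example}

\begin{example}
Let $\T$ be the free $\mathcal{C}^\infty$-ring monad on real vector spaces \cite{CrLL}. Example \ref{lieex} gives $\mathcal{C}^\infty$-rings on which $\lie$ acts by derivations obeying the smooth chain rule, such as the functions on a manifold with an action of $\lie$ by vector fields. Theorem \ref{cofreethm} will show that, for every real Lie algebra $\lie$ and every $\mathcal{C}^\infty$-ring $A$, the convolution algebra $\Lin(U(\lie),A)$ is a $\mathcal{C}^\infty$-ring and is the cofree such object over $A$.
\end{example}

\section{Free Module $\T$-Algebras}

Here we prove the monadicity theorem. Fix a $\Q$-bialgebra $H$ and suppose that $\X$ has \emph{copowers by $H$}. This means that for each $Y$ there is an $H$-family $\iota:Y\fam H\cdot Y$ such that every $H$-family $Y\fam Z$ equals $\iota;f$ for a unique map $f$. If $H$ has a basis, then $H\cdot Y$ is a coproduct of copies of $Y$ indexed by that basis.

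Define an action $\mathsf{b}$ on $H\cdot Y$ by $\iota(h);\mathsf{b}(h')=\iota(hh')$, and put
\[\mathsf{B}Y:=\T(H\cdot Y),\qquad\beta:=(\mathsf{b};\eta)^*:\mathsf{B}Y\fam\mathsf{B}Y.\]

\begin{lemma}
The triple $(\mathsf{B}Y,\mu,\beta)$ is an $H$-module $\T$-algebra.
\end{lemma}
\begin{proof}
By Lemma \ref{freemeas}, $\beta$ is a $\T$-measuring with $\eta;\beta=\mathsf{b};\eta$. The family $\beta;\beta$ is a $\T$-measuring by Proposition \ref{compose}, and $\beta\circ\nabla$ is one because $\nabla$ is a $\Q$-map. Moreover
\[\eta;\beta;\beta=\mathsf{b};\mathsf{b};\eta=(\mathsf{b}\circ\nabla);\eta=\eta;(\beta\circ\nabla).\]
So $\beta;\beta=\beta\circ\nabla$ by Lemma \ref{freemeas}. Likewise $\beta(1)$ is a $\T$-algebra morphism with $\eta;\beta(1)=\eta$, and hence is the identity.
\end{proof}

\begin{lemma}\label{freeuniv}
Let $(A,\nu,\alpha)$ be an $H$-module $\T$-algebra. For each $f:Y\to A$ there is a unique morphism $F:\mathsf{B}Y\to A$ in $H[\X^\T]$ with $\iota(1);\eta;F=f$.
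\end{lemma}
\begin{proof}
Define $\bar f:H\cdot Y\to A$ by $\iota;\bar f=f;\alpha$. Any $F$ as in the statement satisfies
\[\iota(h);\eta;F=\iota(1);\eta;\beta(h);F=f;\alpha(h),\]
so $\eta;F=\bar f$ and $F=\bar f^*$. Conversely, let $F=\bar f^*$. Then $\iota(1);\eta;F=f$. Since $\alpha$ is an action, $\mathsf{b};\bar f=\bar f;\alpha$. This says that the $\T$-measurings $\beta;F$ and $F;\alpha$ agree after precomposition with $\eta$. They are equal by Lemma \ref{freemeas}.
\end{proof}

\begin{theorem}\label{freethm}
Let $\T$ be a tangent monad on $\X$ and $H$ a $\Q$-bialgebra. If $\X$ has copowers by $H$, then $Y\mapsto\T(H\cdot Y)$ underlies a monad on $\X$ whose category of algebras is isomorphic to $H[\X^\T]$.
\end{theorem}
\begin{proof}
By Lemma \ref{freeuniv}, the forgetful functor $H[\X^\T]\to\X$ has left adjoint $\mathsf{B}$. By Beck's theorem \cite[VI.7]{M}, it remains to show that it creates coequalizers of those pairs $f,g:A'\to A$ which have a split coequalizer $q:A\to Z$ in $\X$.

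As $\X^\T$ is monadic, $Z$ has a unique $\T$-algebra structure $\nu_Z$ making $q$ a morphism, and $q$ is then a coequalizer in $\X^\T$. Each $\alpha(h);q$ coequalizes $f$ and $g$, so there is a unique $\alpha_Z(h)$ with $q;\alpha_Z(h)=\alpha(h);q$. Since $q$ is epic, $\alpha_Z$ is linear and is an action. By Lemma \ref{famlem} (i),
\[\T(q);\nu_Z;\alpha_Z=\nu;\alpha;q=(\alpha;q)^*=(q;\alpha_Z)^*=\T(q);\alpha_Z^*.\]
The map $\T(q)$ is split epic, so $\alpha_Z$ is a $\T$-measuring. Finally, a map out of $Z$ commutes with the actions as soon as its composite with $q$ does. Hence $q$ is a coequalizer in $H[\X^\T]$.
\end{proof}

\section{Cofree Module $\T$-Algebras}\label{cofreesec}

We turn to comonadicity. The \emph{power} of an object $A$ by a module $C$ is an object $A^C$ with a $C$-family $\ev:A^C\fam A$ such that every $C$-family $Y\fam A$ equals $f;\ev$ for a unique map $f$. In particular the maps $\ev(c)$ are jointly monic. If $C$ has a basis, then $A^C$ is a product of copies of $A$.

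When $A$ is a commutative monoid in a linear symmetric monoidal category and $C$ is a coalgebra, $A^C$ carries the \emph{convolution monoid}, determined by
\[\uu;\ev(c)=\ee(c)\uu,\qquad\mm;\ev(c)=\sum\big(\ev(c_{(1)})\otimes\ev(c_{(2)})\big);\mm.\]

\begin{proposition}\label{power}
Let $A$ be a $\T$-algebra and $C$ a $\Q$-coalgebra such that $A^C$ exists.
\begin{enumerate}[{\em (i)}]
\item There is a unique $\T$-algebra structure $\omega$ on $A^C$ for which $\ev$ is a $\T$-measuring.
\item A family $\phi:B\fam A^C$ out of a $\T$-algebra, indexed by a $\Q$-coalgebra, is a $\T$-measuring if and only if $\phi;\ev$ is.
\item In a codifferential category, $\omega$ induces the convolution monoid.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) We are forced to define $\omega$ by $\omega;\ev=\ev^*$. By Lemma \ref{famlem} (i), we have $\eta;\omega;\ev=\ev$ and
\[\mu;\omega;\ev=\ev^{**}=(\omega;\ev)^*=\T(\omega);\ev^*=\T(\omega);\omega;\ev.\]
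Cancelling $\ev$ gives the algebra laws.

(ii) By Proposition \ref{compose}, $(\phi;\ev)^*=\phi^*;\ev$. This equals $\nu;\phi;\ev$ if and only if $\phi^*=\nu;\phi$.

(iii) These are the two identities following Definition \ref{measdef}, applied to $\psi=\ev$.
\end{proof}

Suppose that $\X$ has powers by an algebra $H$. Then $(-)^H$ is a comonad on $\X$. It acts on maps by $f^H;\ev=\ev;f$, its counit is $\ev(1)$, and its comultiplication $\kappa:A^H\to(A^H)^H$ is given by
\[\kappa;\ev(h);\ev(h')=\ev(hh').\]
For a map $a:A\to A^H$ with $\alpha=a;\ev$, the coalgebra laws read $\alpha(1)=1$ and $\alpha(hh')=\alpha(h);\alpha(h')$. So the coalgebras are the actions of $H$, and their morphisms are the maps commuting with the actions. If $H$ is a bialgebra, we also have the \emph{inclusion of constants} $\mathsf{z}:A\to A^H$, given by $\mathsf{z};\ev(h)=\ee(h)1_A$.

\begin{theorem}\label{cofreethm}
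Let $\T$ be a tangent monad on $\X$ and $H$ a $\Q$-bialgebra. If $\X$ has powers by $H$, then $(-)^H$ lifts to a comonad on $\X^\T$ whose category of coalgebras is isomorphic to $H[\X^\T]$. Moreover, $\mathsf{z}$ is a $\T$-algebra morphism.
\end{theorem}
\begin{proof}
Give $A^H$ the structure of Proposition \ref{power}, and let $f$ be a $\T$-algebra morphism. The family $f^H;\ev=\ev;f$ is a $\T$-measuring by Proposition \ref{compose}. The families $\ev(1)$, $\kappa;\ev;\ev=\ev\circ\nabla$ and $\mathsf{z};\ev$ are restrictions of $\T$-measurings along the unit, the multiplication and the counit of $H$, all of which are $\Q$-maps. By Proposition \ref{power} (ii), used twice in the case of $\kappa$, the maps $f^H$, $\ev(1)$, $\kappa$ and $\mathsf{z}$ are $\T$-algebra morphisms. So the comonad lifts.

A coalgebra of the lifted comonad is a $\T$-algebra with an action $\alpha=a;\ev$ for which $a$ is a $\T$-algebra morphism. By Proposition \ref{power} (ii), this says precisely that $\alpha$ is a $\T$-measuring. The morphisms of the two categories are the same.
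\end{proof}

For $H=\mathbb{N}[\D]$ in a codifferential category, Theorems \ref{freethm} and \ref{cofreethm} give \cite[Theorems 7.8 and 8.10]{L}, by Example \ref{oneder} and uniqueness of adjoints. Together they also provide free objects over a $\T$-algebra, the analogues of jet algebras.

\begin{corollary}
If $\X$ has powers and copowers by $H$, and $\X^\T$ has reflexive coequalizers, then the forgetful functor $H[\X^\T]\to\X^\T$ is both monadic and comonadic.
\end{corollary}
\begin{proof}
Call this functor $R$. Being comonadic, it creates colimits and reflects isomorphisms. The adjoint triangle theorem \cite{Du} says that a functor has a left adjoint if its domain has reflexive coequalizers and its composite with some monadic functor has a left adjoint. By Theorem \ref{freethm} this applies to $R$. A right adjoint which reflects isomorphisms, and whose domain has reflexive coequalizers which it preserves, is monadic.
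\end{proof}

\section{Admissible Bialgebras, Weights, and Power Series}

This section shows that the hypothesis on $H$ in Theorem \ref{cofreethm} is necessary, and works out what it amounts to.

\begin{definition}
A bialgebra $H$ is \textbf{admissible} if, in every codifferential category over $k$ with finite biproducts and powers by $H$, the comonad $(-)^H$ has a lifting to $\X^\T$ for which the monoid induced on $A^H$ is the convolution monoid and $\mathsf{z}:A\to A^H$ is a $\T$-algebra morphism.
\end{definition}

The condition on $\mathsf{z}$ says that the trivial action is always allowed, just as $0$ is always a $\T$-derivation.

A single codifferential category will detect every obstruction, namely $\MOD_k^{op}$ with the monad $\Q$. In it all powers exist, and $A^C=C\otimes A$. The convolution monoid is the tensor product of coalgebras. Read in $\MOD_k$, the comonad $(-)^H$ is the monad $H\otimes-$, with $\kappa=\nabla\otimes1$ and $\mathsf{z}=\ee\otimes1$.

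\begin{theorem}\label{conversethm}
Over any commutative rig, a bialgebra is admissible if and only if it underlies a $\Q$-bialgebra.
\end{theorem}
\begin{proof}
A $\Q$-bialgebra is admissible by Lemma \ref{codifftan}, Proposition \ref{power} (iii) and Theorem \ref{cofreethm}.

Conversely, let $H$ be admissible. By \textbf{[Q.3]}, the monad $H\otimes-$ lifts to a monad $L$ on $\Q$-coalgebras. Then $L(k)$ is a $\Q$-coalgebra $(H,\rho)$ with the given underlying coalgebra, and $LL(k)$ is a $\Q$-coalgebra whose underlying coalgebra is $H\otimes H$. Both projections $LL(k)\to L(k)$ are $\Q$-maps, since $1\otimes\ee=L(\ee)$ and $\ee\otimes1=\mathsf{z}$. They induce a $\Q$-map $LL(k)\to(H,\rho)\otimes(H,\rho)$. This map is the identity on $H\otimes H$, because the tensor product is also the product of cocommutative coalgebras. So $LL(k)$ is the product $\Q$-coalgebra. The multiplication and unit of $L$ at $k$ now show that the multiplication and unit of $H$ are $\Q$-maps.
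\end{proof}

To make this concrete we first identify the grouplike elements.

\begin{lemma}\label{grouplike}
Let $k$ be an integral domain and $C$ a $\Q$-coalgebra which is free as a module. Then $\rho(g)=\br{g}$ for every grouplike $g\in C$.
\end{lemma}
\begin{proof}
The element $q=\rho(g)$ is grouplike in the free module $\Q C$, and $\Delta$ preserves degree. If the highest component of $q$ had degree $n>0$, then $q\otimes q$ would have a nonzero component of degree $2n$, while $\Delta(q)$ has none. So $q=\sum c_v\br{v}$, where the $c_v$ are orthogonal idempotents with sum $1$. Thus $q=\br{v}$ for some $v$, and applying $\rr$ gives $v=g$.
\end{proof}

The next proof is a variant of the Cartier--Kostant--Milnor--Moore argument \cite{MM,Sw}. The idea that divided powers on the dual can replace the assumption of characteristic zero is classical; see Andr\'e \cite{A}, Sj\"odin \cite{Sj} and Block \cite{B}.

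\begin{theorem}\label{hopfthm}
Let $k$ be a principal ideal domain, for instance $\mathbb{Z}$ or any field. A cocommutative Hopf algebra $H$ which is free as a module is admissible if and only if $H\cong U(\lie)\rtimes kG$, for a Lie algebra $\lie$ which is free as a module and a group $G$ acting on it.
\end{theorem}
\begin{proof}
One direction is Example \ref{lieex} and Theorem \ref{conversethm}. For the other, choose a $\Q$-bialgebra structure $\rho$ on $H$. The maps $\rho$ and $\delta$ are injective, since they have retractions. Let $G$ be the group of grouplike elements. By Lemma \ref{grouplike}, these are exactly the points.

\emph{Step 1: decomposition over $G$.} Put $H_v:=\rho^{-1}(\Q_vH)$, and let $P_v$ be the projection of $\Q H$ onto $\Q_vH$. We have $P_v=((\ee\circ P_v)\otimes1)\circ\Delta$, and $\rho$ is a coalgebra morphism. Therefore
\[P_v\rho(h)=\rho\Big(\sum\ee\big(P_v\rho(h_{(1)})\big)\,h_{(2)}\Big).\]
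So $\rho(H)$ is stable under every $P_v$, and $H=\bigoplus_vH_v$.

If $0\neq h\in H_v$, then the nonzero element $\delta(\rho(h))=\Q(\rho)(\rho(h))$ lies both in $\Q_{\br{v}}\Q H$ and in $\Q_{\rho(v)}\Q H$. Hence $\rho(v)=\br{v}$, that is, $v\in G$. The formula for $\boxtimes$ gives $H_gH_{g'}\subseteq H_{gg'}$, and $g\in H_g$ is invertible. We conclude that $H=\bigoplus_{g\in G}H_1g$.

\emph{Step 2: the Lie algebra.} Let $j:H\to\Q H$ be the linear map $j(h)=\br{1|h}$, and let $\lie:=\ker(\rho-j)$ be the module of vectors. By (\ref{products}), $\lie$ is closed under commutators and under conjugation by $G$. The modules $\lie$ and $H/\lie$ embed in the free modules $H$ and $\Q H$, so both are free. In particular $\lie$ is a direct summand of $H$. We claim that for $z\in\Sym^n(H)$,
\begin{equation}\label{equalizer}
\Sym^n(\rho)(z)=\Sym^n(j)(z)\quad\Longrightarrow\quad z\in\Sym^n(\lie).
\end{equation}
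Since $\Sym^n(H)/\Sym^n(\lie)$ is free, we may check this after tensoring the linear maps $\rho$, $j$ and $\rr$ with the fraction field. For subspaces $U,U'$ of a vector space, a basis adapted to both shows that $\Sym^n(U)\cap\Sym^n(U')=\Sym^n(U\cap U')$. Also $\rho(H)\cap j(H)=j(\lie)$, because $\rr\circ\rho=\rr\circ j=1$. So $\Sym^n(j)(z)\in\Sym^n(j(\lie))$, and the claim follows because $\Sym^n(j)$ is injective.

\emph{Step 3: the component of $1$.} Let $0\neq h\in H_1$, and let $z\in\Sym^n(H)$ be the highest component of $\rho(h)\in\Q_1H=\Sym(H)$. The map $\delta$ does not raise degree, and on $\Q_1H$ its degree-preserving part is $\Sym(j)$, which comes from the partition into singletons. So the degree $n$ part of $\Q(\rho)(\rho(h))=\delta(\rho(h))$ is the hypothesis of (\ref{equalizer}). Thus $z\in\Sym^n(\lie)$.

On the other hand, for $x_1,\dots,x_n\in\lie$ the formula for $\boxtimes$ gives
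\[\rho(x_1\cdots x_n)=\br{1|x_1}\cdots\br{1|x_n}=\br{1|x_1,\dots,x_n}+\text{terms of lower degree in }\Q_1H.\]
By induction on $n$, the ordered monomials in an ordered basis of $\lie$ span $H_1$. Their highest components show that they are linearly independent. The same monomials span $U(\lie)$, so $U(\lie)\to H_1$ is an isomorphism.

By Step 1, the algebra morphism $U(\lie)\rtimes kG\to H$ is bijective. It preserves the coalgebra structure on generators, so it is an isomorphism of Hopf algebras.
\end{proof}

\begin{example}
Over a field of characteristic $p$, the Hopf algebra $k[\D]/(\D^p)$ is not admissible. Neither is the divided power Hopf algebra, whose module algebras carry iterative Hasse--Schmidt derivations. Each has $1$ as its only grouplike element and contains nonzero nilpotents, whereas $U(\lie)$ has no zero divisors.
\end{example}

A derivation of weight $\lambda\in k$ \cite{GK} satisfies $\D(1)=0$ and $\D(ab)=\D(a)b+a\D(b)+\lambda\D(a)\D(b)$. The corresponding bialgebra is $H_\lambda=k[\D]$, with
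\[\ee(\D)=0,\qquad\Delta(\D)=\D\otimes1+1\otimes\D+\lambda\,\D\otimes\D.\]
Convolution with $H_\lambda$ is the Hurwitz product of weight $\lambda$ on $\prod_{n\geq0}A$ \cite{GS}.

\begin{theorem}\label{weightthm}
For an element $\lambda$ of an integral domain $k$, the following are equivalent:
\begin{enumerate}[{\em (i)}]
\item $H_\lambda$ is admissible;
\item in every codifferential category over $k$ with countable products, the Hurwitz monoid of weight $\lambda$ over any $\T$-algebra is induced by some $\T$-algebra structure;
\item $\lambda$ is zero or invertible.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (i) implies (ii). Put $s:=1+\lambda\D$, which is grouplike.

Assume (ii), and apply it to the algebra $k$ in $\MOD_k^{op}$. This gives a $\Q$-coalgebra structure $\rho$ on the coalgebra $H_\lambda$. By Lemma \ref{grouplike},
\[\lambda\rho(\D)=\rho(s)-\rho(1)=\br{s}-\br{1}.\]
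If $\lambda\neq0$ then $s\neq1$, and the coefficient of $\br{s}$ shows that $\lambda$ is invertible.

Assume (iii). If $\lambda=0$, use Example \ref{oneder}. If $\lambda$ is invertible, then $H_\lambda=k[s]$ is a monoid algebra, which is Example \ref{lieex} with $\lie=0$. In both cases Theorem \ref{conversethm} gives (i).
\end{proof}

Over $\mathbb{Z}$, then, the weights available in all codifferential categories are exactly $0$, $1$ and $-1$.

Finally we consider the \emph{power series monoid} over a $\T$-algebra $A$. This is $\prod_{n\geq0}A$ with multiplication $\mm;\pi_n=\sum_{i+j=n}\pi_i\bullet\pi_j$.

\begin{proposition}\label{powerprop}
Let $k$ be a ring. The power series monoid is induced by a $\T$-algebra structure, for every $\T$-algebra in every codifferential category over $k$ with countable products, if and only if $k$ is a $\mathbb{Q}$-algebra.
\end{proposition}
\begin{proof}
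Over a $\mathbb{Q}$-algebra, rescaling the $n$-th component by $n!$ identifies the power series monoid with the convolution monoid $A^{k[\D]}$, and Proposition \ref{power} applies.

Otherwise $k$ has a quotient field $F$ of characteristic $p>0$. Consider $\MOD_F^{op}$, with $\Q$ formed over $F$, as a codifferential category over $k$. Suppose the power series monoid over the algebra $F$ is induced by an algebra structure. Then there is a $\Q$-coalgebra $C$ whose dual algebra is $F[[t]]$. Since $\rho$ is an injective coalgebra morphism, $F[[t]]$ is a quotient of the dual algebra
\[R:=(\Q C)^\vee=\prod_{v\in C}\Sym(C)^\vee.\]
For $f\in\Sym(C)^\vee$, the value of $f^p$ on a monomial $v_1\cdots v_n$ is a sum indexed by the functions $[n]\to\mathbb{Z}/p$. For $n\geq1$, translation by $\mathbb{Z}/p$ permutes these functions freely and preserves the summands, so the sum vanishes. Hence $f^p$ is a scalar. Every $p$-th power in $R$ therefore lies in the subring $\prod_vF$, and so $f^p\in f^{2p}R$ for all $f\in R$. This would give $t^p\in t^{2p}F[[t]]$, which is false.
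\end{proof}

\begin{remark}
Proposition 8.12 and Lemma 8.13 of \cite{L} assert, without proof, that power series are $\T$-algebras in every codifferential category with countable products. By Proposition \ref{powerprop}, this is not so. The recursion proposed there also needs adjusting in characteristic zero: its component $\delta_2$ satisfies
\[(\eta\otimes\eta);\mm;\delta_2=\pi_0\bullet\pi_2+2\,\pi_1\bullet\pi_1+\pi_2\bullet\pi_0.\]
When the positive integers are invertible, the rescaling above supplies the intended structure. The free and cofree theorems of \cite{L} do not depend on these statements.
\end{remark}

\section{Conclusion and Future Directions}

The free and cofree constructions for one $\T$-derivation extend to all $\Q$-bialgebras and all tangent monads, and $\Q$-bialgebras are exactly the bialgebras for which the cofree construction is always available. Our negative results concern all codifferential categories at once. A particular monad may allow more: $\Sym$ allows every cocommutative bialgebra, and the models of \cite{EW} support finite differences without subtraction. It would be interesting to describe the bialgebras allowed by a given monad. Another problem is to replace $k$-modules by graded or super modules, so as to include odd derivations. Finally, the question raised in \cite{L} of defining Rota--Baxter operators on $\T$-algebras is not addressed by our methods.

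\end{document}
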